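\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\0}{\varnothing}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CCfin}{\mathbb{C}_{\mathit{fin}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\op}{\mathit{op}}
\newcommand{\restr}[2]{#1{\upharpoonright}_{#2}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Age}{Age}

\title{A short proof of the categorical\\
Kechris-Pestov-Todor\v cevi\'c correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

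\begin{document}
\maketitle

\begin{abstract}
  Ma\v sulovi\'c proved that the automorphism group of a homogeneous locally finite
  object of a category is extremely amenable exactly when the age of the object has the
  Ramsey property. We give a short proof from the definitions. A flow without fixed points
  has a finite open cover in which every set misses one of its own translates, and such a
  cover is already a counterexample to the Ramsey property. We also shorten the passage from
  finite Ramsey degrees to a Ramsey expansion, by taking as the expansion the
  colorings which witness that the degrees cannot be lowered.

  \bigskip

  \noindent\textbf{AMS Subj.\ Classification (2020):} 18A05, 05C55, 37B05
\end{abstract}

\section{Introduction}

Kechris, Pestov and Todor\v cevi\'c~\cite{KPT} discovered that the Ramsey property of the age
of a Fra\"\i ss\'e structure is equivalent to the extreme amenability of its automorphism group.
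Their theorem has been extended to uncountable structures~\cite{bartosova}, to a general
model-theoretic setting~\cite{KP} and to weak Fra\"\i ss\'e categories~\cite{BBDK}.
Ma\v sulovi\'c~\cite[Theorem~4.5]{M} proved a version for categories, which by duality
also covers projectively homogeneous objects. Our aim is a simpler proof of that version.

The work lies in getting from finite colorings to a fixed point in an \emph{arbitrary} flow.
In \cite{KPT} and \cite{M} one first expresses the existence of a fixed point
through continuous maps into $\mathbb{R}^n$, then cuts the range of such a map into small
pieces, transfers the pieces to cosets, and finishes with an $\varepsilon/3$ estimate.
The proofs in \cite{zucker,KP} first represent the greatest ambit as a space of
ultrafilters or of types. The proof below needs no fixed point criterion, no
real-valued functions and no universal object. It consists of one finite subcover and one
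application of the Ramsey property.

Several ingredients have precedents. Sets that miss one of their translates underlie
Pestov's description of extreme amenability by syndetic sets~\cite{pestov}, which
Sabok~\cite{sabok} turned into a statement about chromatic numbers for $L_0$ groups.
Finite covers of a flow occur in Hill's treatment of the correspondence~\cite{hill}.
Lemma~\ref{lem.Y} is the usual compactness principle, and the implication from extreme
amenability to the Ramsey property is in essence that of~\cite{KPT}. Our contribution to this
theorem is the direct argument for the other implication. We have not seen it in print in
this form, although an argument this short may be known to specialists.

We also treat the second main result of~\cite{M}, which produces a Ramsey expansion from
finite Ramsey degrees. For Fra\"\i ss\'e classes it is due to Zucker~\cite{zucker}, who used
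ultrafilters. Nguyen Van Th\'e~\cite{NVT2} found a combinatorial proof, which was carried over to
categories in \cite{M} and extended in~\cite{MZ}. That proof canonizes all colorings by
means of ``essential'' ones, counts the resulting expansions, and compares their number with the
Ramsey degree. We expand instead by colorings that witness the lower bounds for the degrees, and
then neither the essential colorings nor the additivity formula for degrees from~\cite{M} is needed.
Such witnesses are close to Zucker's syndetic colorings~\cite{zucker} and to the diagrams of bad
colorings used by Hadek~\cite{hadek}. We keep the category of colored objects from~\cite{M}.
The use of a minimal subflow and the pairing of two colorings come from \cite{KPT,NVT1}.

Section~\ref{sec.prelim} recalls the setting, and Section~\ref{sec.ramsey} contains the only lemma.
The correspondence and its dual are proved in Section~\ref{sec.EA}. Section~\ref{sec.exp},
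which is independent of Section~\ref{sec.EA}, deals with Ramsey expansions. There we also show
that one implication of \cite[Theorem~6.5]{M} requires a hypothesis that its statement leaves implicit.
Beyond Tychonoff's theorem and Zorn's lemma, no outside results are used.

\section{Preliminaries}
\label{sec.prelim}

The terminology follows~\cite{M}. Let $\CC$ be a locally small category, with composition
written as a dot, and let $\CCfin$ be a full subcategory, whose objects we call \emph{finite}.
The conditions imposed in~\cite{M} are:
\begin{description}
\item[(C1)] every morphism of $\CC$ is mono;
\item[(C2)] the finite objects form a set;
\item[(C3)] there are finitely many morphisms between any two finite objects;
\item[(C4)] every object receives a morphism from some finite object;
\item[(C5)] every finite object receives morphisms from only finitely many finite objects.
\end{description}

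The \emph{age} $\Age(F)$ of an object $F$ consists of the finite objects $A$ with
$\hom(A,F)\ne\0$, and $F$ is \emph{universal} if its age contains all finite objects.
The object $F$ is \emph{homogeneous} if $\Aut(F)$ acts transitively on $\hom(A,F)$ for every
$A\in\Age(F)$. It is \emph{locally finite} if any two morphisms from finite objects to $F$
factor through a common $r:D\to F$ with $D$ finite, where $r$ in turn factors through every
morphism into $F$ through which both of them factor. We need only the following consequence,
obtained by induction (and by (C4) for the empty family):
\begin{description}
\item[(LF)] any finite family of morphisms from finite objects to $F$ factors through a single
$r:D\to F$ with $D\in\Age(F)$.
\end{description}
The prefixes \emph{projective} and \emph{dual} indicate that a notion is taken in $\CC^\op$.

\medskip\noindent
\textbf{Standing assumption.} Except in the two corollaries and in the example, (C1)--(C5) hold,
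$F$ is homogeneous and locally finite, $G=\Aut(F)$, and $\AAA$ is the full subcategory on $\Age(F)$.

\medskip

For $A\in\Ob(\AAA)$ and $e\in\hom(A,F)$ let $G_e=\{g\in G: g\cdot e=e\}$. We have
$gG_eg^{-1}=G_{g\cdot e}$, and $G_r\subseteq G_e$ whenever $e$ factors through $r$. So by (LF)
these subgroups form a neighborhood base at the identity for a group topology on $G$.
This is the topology $\tau_F$ of~\cite{M}, because the nonempty basic sets
$\{g:g\cdot e=e'\}$ used there are exactly the cosets $gG_e$.

A \emph{flow} is a nonempty compact Hausdorff space $X$ with a continuous right action
$(x,g)\mapsto x^g$ of $G$. The group is \emph{extremely amenable} if every flow has a point fixed by all of $G$.

\section{Ramsey property and Ramsey degrees in a category}
\label{sec.ramsey}

For a coloring $\chi:\hom(A,C)\to k=\{0,\dots,k-1\}$ and a morphism $w:B\to C$ define
\[
  \chi^w:\hom(A,B)\to k,\qquad \chi^w(f)=\chi(w\cdot f).
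\]
Then $(\chi^w)^v=\chi^{w\cdot v}$. Since $w$ is mono, every $k$-coloring of $\hom(A,B)$ is of the
form $\chi^w$: transport it to $w\cdot\hom(A,B)$ and use color $0$ elsewhere.

For $k\ge2$ and $t\ge0$, the relation $C\longrightarrow(B)^A_{k,t}$ says that for each
$\chi:\hom(A,C)\to k$ there is a $w:B\to C$ such that $\chi^w$ takes at most $t$ values.
The \emph{Ramsey degree} of $A$ in a category is the least $t\ge1$, if there is one, such that for all
$B$ and $k$ some $C$ in the category satisfies this relation. A category has the
\emph{Ramsey property} if all its objects have degree~$1$. (Pairs with $\hom(A,B)=\0$
impose no condition, as $C=B$ works for them.)

For $A\in\Ob(\AAA)$ the product space $k^{\hom(A,F)}$ is a flow under $(\chi,g)\mapsto\chi^g$,
because each coordinate $\chi(g\cdot e)$ is a locally constant function of $(\chi,g)$.
For $B\in\Ob(\AAA)$ put
\[
  Y(A,B,k,t)=\{\chi\in k^{\hom(A,F)} :
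  \chi^w\text{ takes more than $t$ values for all }w:B\to F\}.
\]

\begin{LEM}\label{lem.Y}
  The set $Y=Y(A,B,k,t)$ is closed and $G$-invariant. It is empty if and only if
  $C\longrightarrow(B)^A_{k,t}$ for some $C\in\Ob(\AAA)$.
\end{LEM}
\begin{proof}
  For $w:B\to F$ let $O_w$ be the set of all $\chi$ such that $\chi^w$ takes at most $t$ values.
  It is open by (C3), and $Y$ is the complement of $\bigcup_w O_w$. Invariance follows from
  $(\chi^g)^w=\chi^{g\cdot w}$.

  Suppose $C\longrightarrow(B)^A_{k,t}$ and pick $r:C\to F$. For any $\chi$, the relation applied
  to $\chi^r$ gives an $m:B\to C$ with $\chi\in O_{r\cdot m}$. Hence $Y=\0$.

  Conversely, if $Y=\0$ then finitely many $O_w$ cover $k^{\hom(A,F)}$, and by (LF) these $w$
  factor through one $r:C\to F$. Any $k$-coloring of $\hom(A,C)$ has the form $\chi^r$.
  Now $\chi\in O_{r\cdot m}$ for some $m:B\to C$, so $(\chi^r)^m$ takes at most $t$ values.
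\end{proof}

\section{Ramsey property and extreme amenability}
\label{sec.EA}

\begin{THM}\label{thm.main}
  The group $G=\Aut(F)$ with the topology $\tau_F$ is extremely amenable if and only if
  $\AAA$ has the Ramsey property.
\end{THM}
\begin{proof}
  $(\Rightarrow)$: If the Ramsey property fails for $A$, $B$ and $k$, then $Y(A,B,k,1)$ is a flow by
  Lemma~\ref{lem.Y}. It contains no constant coloring, whereas by homogeneity a coloring fixed by $G$
  is constant. So this flow has no fixed point.

  $(\Leftarrow)$: Suppose that $\AAA$ has the Ramsey property and that a flow $X$ has no fixed point.
  Given $y\in X$, choose $h\in G$ with $y^h\ne y$. As $X$ is Hausdorff, $y$ has an open neighborhood
  $O$ with $O\cap O^h=\0$. Continuity of the action at $(y,\id_F)$ gives an open $V\ni y$ and a
  subgroup $G_e$ such that the open $G_e$-invariant set $W=\bigcup_{u\in G_e}V^u$ lies in $O$.
  Finitely many such sets cover $X$, so
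  \begin{equation}\label{eq.cover}
    X=W_0\cup\dots\cup W_{k-1},\qquad W_i\cap W_i^{h_i}=\0\quad(i<k)
  \end{equation}
  for some $h_i\in G$. By (LF) there is a single $e:A\to F$ such that every $W_i$ is $G_e$-invariant.

  Fix $x\in X$ and color $\hom(A,F)=G\cdot e$ by
  \[
    \chi(g\cdot e)=\min\{i : x^g\in W_i\}.
  \]
  This is well defined, since $g\cdot e$ determines the coset $gG_e$ and each $W_i$ is $G_e$-invariant.
  Using (LF), factor $e,\,h_0\cdot e,\,\dots,\,h_{k-1}\cdot e$ through one $r:B\to F$.
  By the Ramsey property and Lemma~\ref{lem.Y}, there is a $w:B\to F$ such that $\chi$ has a constant
  value $i$ on $w\cdot\hom(A,B)$. By homogeneity $w=g\cdot r$ for some $g\in G$, so this set contains
  both $g\cdot e$ and $g\cdot h_i\cdot e$. Therefore $x^g\in W_i$ and $(x^g)^{h_i}\in W_i$,
  which contradicts~\eqref{eq.cover}.
\end{proof}

When $F$ is universal we have $\AAA=\CCfin$, and Theorem~\ref{thm.main} gives \cite[Theorem~4.5]{M}.
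That theorem also assumes that the automorphisms of $F$ are finitely separated, which amounts to $\tau_F$ being
Hausdorff. This assumption was not needed above, and neither were (C2) and (C5).

Passing to $\CC^\op$ replaces $\Aut(F)$ by its opposite group, to which it is isomorphic by inversion.
Writing $\tau_F^\op$ for the topology constructed in $\CC^\op$, we obtain:

\begin{COR}
  Suppose that $(\CC^\op,\CCfin^\op)$ satisfies {\rm(C1)--(C5)} and that $F$ is projectively homogeneous
  and projectively locally finite. Then $(\Aut(F),\tau_F^\op)$ is extremely amenable if and only if the
  projective age of $F$ has the dual Ramsey property.
\end{COR}

\section{Ramsey expansions}
\label{sec.exp}

An \emph{expansion} is a faithful functor $U:\CC^*\to\CC$ that is surjective on objects. We regard
$\hom(\calA,\calB)$ as a subset of $\hom(U(\calA),U(\calB))$ and call $\calA$ an expansion of $U(\calA)$.
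The functor $U$
\begin{itemize}
\item is \emph{reasonable} if for every $f:U(\calA)\to B$ there is an expansion $\calB$ of $B$ with
  $f\in\hom(\calA,\calB)$;
\item has \emph{unique restrictions} if for every $f:A\to U(\calB)$ there is exactly one expansion
  $\calA=\restr{\calB}{f}$ of $A$ with $f\in\hom(\calA,\calB)$;
\item is \emph{precompact} if the expansions of each object form a set, which is finite when the object is finite.
\end{itemize}
An expansion $\AAA^*\to\AAA$ has the \emph{expansion property} if for every $A$ there is a $D$ such that
each expansion of $A$ in $\AAA^*$ has a morphism to each expansion of $D$ in $\AAA^*$.
A category is \emph{directed} if any two objects have morphisms to a common object.
Finally, a full subcategory $\AAA^*$ of $\CC^*$ is \emph{closed under restrictions} if it contains
$\restr{\calB}{f}$ whenever $\calB\in\Ob(\AAA^*)$ and $f:A\to U(\calB)$ is a morphism of~$\AAA$.

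\begin{THM}\label{thm.exp}
  The following are equivalent:
  \begin{enumerate}
  \item[\rm(1)] Every object of $\AAA$ has a finite Ramsey degree in $\AAA$.
  \item[\rm(2)] There are a reasonable precompact expansion $U:\CC^*\to\CC$ with unique restrictions and a
  directed full subcategory $\AAA^*$ of $\CC^*$, closed under restrictions, such that $\AAA^*$ has the
  Ramsey property and $U$ restricts to an expansion $\AAA^*\to\AAA$ with the expansion property.
  \end{enumerate}
\end{THM}

This is \cite[Theorem~6.5]{M} with closure under restrictions made explicit. The proof of
$(2)\Rightarrow(1)$ in~\cite{M} uses this condition, and Example~\ref{ex} shows that the implication fails without it.

\begin{proof}
  $(1)\Rightarrow(2)$: Let $t_A$ be the Ramsey degree of $A$ in $\AAA$. Since $t_A$ is least possible,
  Lemma~\ref{lem.Y} provides $B_A\in\Ob(\AAA)$ and $k_A\ge2$ such that
  \[
    Y_A=Y(A,B_A,k_A,t_A-1)
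  \]
  is a flow. (If $t_A=1$, take $B_A=A$ and $k_A=2$.) By Zorn's lemma the flow $\prod_{A\in\Ob(\AAA)}Y_A$
  has a minimal nonempty closed invariant subset $X$.

  The objects of $\CC^*$ are the pairs $(C,\theta)$, where $C\in\Ob(\CC)$ and $\theta$ is a family of
  colorings $\theta_A:\hom(A,C)\to k_A$, one for each $A\in\Ob(\AAA)$. A morphism
  $(C',\theta')\to(C,\theta)$ is an $f:C'\to C$ with $\theta^f=\theta'$, where $\theta^f=(\theta_A^f)_A$.
  The forgetful functor $U$ has unique restrictions by definition, is reasonable by (C1), and is
  precompact by (C2), (C3) and (C5).

  Let $\AAA^*$ be the full subcategory on the objects $(D,\theta^r)$ with $D\in\Ob(\AAA)$, $r:D\to F$ and
  $\theta\in X$. It is closed under restrictions and contains an expansion of every object of $\AAA$.
  As $F$ is homogeneous and $X$ is invariant, any one fixed $r:D\to F$ already yields all expansions of
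  $D$ in $\AAA^*$.

  \medskip\noindent
  \emph{Claim. For any finitely many objects of $\AAA^*$ there is a $D\in\Ob(\AAA)$ such that each of them has
  a morphism to every expansion of $D$ in $\AAA^*$.}

  \smallskip
  Let $(B,\beta)$ be one of the given objects. For $w:B\to F$ the set $N_w=\{\theta\in X:\theta^w=\beta\}$ is
  open in $X$ by (C3) and (C5). The union of these sets is nonempty and invariant, so it equals $X$ by minimality.
  Choose a finite subcover for each given object, and factor all the morphisms $w$ involved through one $r:D\to F$.
  An expansion of $D$ in $\AAA^*$ has the form $(D,\theta^r)$ with $\theta\in X$. Then $\theta\in N_{r\cdot m}$
  for some $m:B\to D$, which says that $m$ is a morphism $(B,\beta)\to(D,\theta^r)$. This proves the Claim.

  \medskip
  The Claim gives both directedness and the expansion property. For the Ramsey property, let
  $\calA=(A,\alpha)$ and $\calB$ be objects of $\AAA^*$ and let $k\ge2$. Apply the Claim to $\calB$ and an
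  expansion of $B_A$ to obtain $D$. Choose $C\in\Ob(\AAA)$ with $C\longrightarrow(D)^A_{k_Ak,\,t_A}$, and let
  $\calC=(C,\theta^r)$ be any expansion of $C$ in $\AAA^*$, where $\theta\in X$.

  Given $\chi:\hom(\calA,\calC)\to k$, extend it arbitrarily to $\hom(A,C)$ and color each $f\in\hom(A,C)$ by the pair
  \[
    \bigl(\theta_A(r\cdot f),\ \chi(f)\bigr).
  \]
  For some $w:D\to C$ at most $t_A$ pairs occur on $S=w\cdot\hom(A,D)$. The first coordinate alone takes at
  least $t_A$ values on $S$, because $\theta_A\in Y_A$ and $B_A$ has a morphism to $D$. Hence on $S$ the first
  coordinate determines the second. On $\hom(\calA,\calC)$ the first coordinate is constantly $\alpha_A(\id_A)$,
  so $\chi$ is constant on $S\cap\hom(\calA,\calC)$. By the choice of $D$ there is an
  $m:\calB\to\restr{\calC}{w}$. Then $w\cdot m\in\hom(\calB,\calC)$, and $w\cdot m\cdot\hom(\calA,\calB)$
  lies in that intersection. Thus $\calC\longrightarrow(\calB)^{\calA}_{k,1}$.

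  \medskip
  $(2)\Rightarrow(1)$: This is the standard iteration. Let $\calA_1,\dots,\calA_n$ be the expansions of
  $A$ in $\AAA^*$. Given $B\in\Ob(\AAA)$ and $k\ge2$, take an expansion $\calC_0$ of $B$ in $\AAA^*$ and objects
  $\calC_i$ of $\AAA^*$ with $\calC_i\longrightarrow(\calC_{i-1})^{\calA_i}_{k,1}$ for $1\le i\le n$.
  For $\chi:\hom(A,U(\calC_n))\to k$ choose $w_i:\calC_{i-1}\to\calC_i$ in the order $i=n,\dots,1$ so that $\chi$ is
  constant on $w_n\cdots w_i\cdot\hom(\calA_i,\calC_{i-1})$. By closure under restrictions, every
  $f\in\hom(A,B)$ belongs to some $\hom(\calA_i,\calC_0)$, and $\chi(w_n\cdots w_1\cdot f)$ depends only on this $i$.
  So the degree of $A$ is at most $n$.
\end{proof}

\begin{EX}\label{ex}
  Let the objects of $\CC$ be $F=\ZZ$ and the finite objects $[n]=\{1,\dots,n\}$, $n\ge1$, and let the morphisms be the
  maps of the form $x\mapsto x+c$. Conditions (C1)--(C5) hold and $F$ is homogeneous. It is also locally finite:
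  take the smallest interval containing two given ones. Coloring by residues modulo $k$ puts $k$ colors on every
  translate of $[k]$, so $[1]$ has no finite Ramsey degree.

  Let $\CC^*$ consist of the pairs $(C,S)$ with $S\subseteq C$, where $f$ is a morphism $(C',S')\to(C,S)$ if
  $S'=f^{-1}(S)$. This expansion is reasonable and precompact and has unique restrictions. Let $\AAA^*$ be the full
  subcategory on the objects $([n],\{1\})$. Its morphisms are just the inclusions, so it is directed and has the
  Ramsey property. Each $[n]$ has exactly one expansion in $\AAA^*$, so the expansion property holds too.
  Thus all of (2) is satisfied except closure under restrictions, while (1) fails.
\end{EX}

We conclude by applying Theorem~\ref{thm.exp} to $\CC^\op$.

\begin{COR}
  Suppose that $(\CC^\op,\CCfin^\op)$ satisfies {\rm(C1)--(C5)} and that $F$ is projectively homogeneous and
  projectively locally finite. Then the projective age of $F$ has finite dual Ramsey degrees if and only if
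  condition {\rm(2)} of Theorem~\ref{thm.exp} holds in $\CC^\op$.
\end{COR}

\end{document}
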